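\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cW}{\mathcal W}
\newcommand{\Dp}{\Delta_\phi}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\1}{\mathbf 1}
\renewcommand{\Re}{\operatorname{Re}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}

\title{Unitary solutions of the crossing equation\\ without identity in dimension $d\ge3$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

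\begin{abstract}
Let $\phi$ be a scalar primary field of dimension $\Dp$ in $d\ge 3$ space-time dimensions. For small $\Dp$, unitarity and crossing symmetry of its four-point function bound the coefficients of the operator product expansion, and Caracciolo and Rychkov expected such bounds to persist for larger $\Dp$. We prove that they cease to exist. For all sufficiently large $\Dp$, every conformal block of even spin and twist at least $d-2$ occurs in an explicit unitary solution of the crossing equation that does not contain the identity. Hence this equation gives neither an upper bound on the cubic self-coupling of $\phi$ nor a positive lower bound on the central charge. Imposing a gap $\kappa\Dp$ with $\kappa<4/3$ does not restore the bounds at large $\Dp$, and the constant $4/3$ is optimal in every dimension. The proof rests on a positivity theorem for invariant holomorphic kernels on the product of two Lie balls.
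\end{abstract}

\section{Introduction}

Let $d\ge 3$ and $\Dp>0$. For $z,\bar z\in\,]0,1[$ put $u=z\bar z$ and $v=(1-z)(1-\bar z)$. We write $g_{\Delta,\ell}$ for the $d$-dimensional conformal block of dimension $\Delta$ and spin $\ell$ for four identical scalars, with the sign that makes it positive on this square. Its {\it twist} is $\tau=\Delta-\ell$. By a {\it unitary solution} we mean a convergent series
\[ \cG=a_0+\sum_{\Delta,\ell}a_{\Delta,\ell}\,g_{\Delta,\ell},\qquad a_0,\ a_{\Delta,\ell}\ge0, \]
in which all spins are even, the unitarity bounds hold ($\tau\ge d-2$ for $\ell>0$ and $\tau\ge\frac{d-2}{2}$ for $\ell=0$), and which satisfies the {\it crossing equation}
\begin{equation}\label{eq:cross}
v^{\Dp}\,\cG(u,v)=u^{\Dp}\,\cG(v,u).
\end{equation}
We call $\cG$ {\it normalized} if $a_0=1$, and {\it identity-free} if $a_0=0$ and $\cG\neq0$. In a unitary conformal field theory, the four-point function of a scalar primary $\phi$ of dimension $\Dp$ is a normalized solution. The numbers $a_{\Delta,\ell}$ are then the squared coefficients of the operator product $\phi\times\phi$.

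Our subject is the following {\it boundedness problem:} Fix $d$, $\Dp$, a pair $(\Delta,\ell)$, and possibly a gap, i.e., a lower bound on the dimensions or twists that may occur. Is $a_{\Delta,\ell}$ bounded on the set of normalized solutions? Any positive multiple of an identity-free solution can be added to a normalized one. So the answer is negative as soon as $g_{\Delta,\ell}$ occurs in an identity-free solution respecting the gap.

The problem goes back to the beginnings of the numerical conformal bootstrap (\cite{RRTV08}; see \cite{PRV19} for a survey). Caracciolo and Rychkov \cite{CR10} used it to give a precise form to the question of whether interactions in quantum field theory can be arbitrarily strong. Two coefficients are of special interest. One is $a_{\Dp,0}$, the square of the cubic self-coupling of $\phi$. The other is the coefficient $a_{d,2}$ of the stress tensor, which is a fixed positive multiple of $\Dp^2/C_T$, where $C_T$ is the central charge.

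What is known falls into three groups:
\begin{itemize}
\item[(N)] Numerical bounds for small $\Dp$. In \cite{CR10} such bounds are obtained for $d=4$ and $\Dp\le1.7$, and the authors state the expectation that bounds exist for larger $\Dp$ as well and can be found with more general functionals. Lower bounds on $C_T$ were obtained in \cite{PS11,RRV11}. Paulos and Zheng \cite{PZ22} point out that identity-free solutions are the obstruction to upper bounds, and they find numerically that, for $d=3$ and $\Dp\le1$, no gap is needed to bound $\cG$.
\item[(G)] Analytic bounds under a large gap. The function $\cG$ is bounded if all dimensions are at least $2\Dp$ (\cite{Pa21,PZ22}). For $d=1$, a gap $\sqrt2\,\Dp$ is imposed in \cite{CHP22,HL26} in order to keep the coefficients bounded.
\item[(V)] Identity-free solutions for $d\le2$. Besides Liouville theory, there is the vertex operator correlator $(u/\sqrt v)^{2\Dp/3}$, which has gap $\frac43\Dp$ and is familiar from the one-dimensional bootstrap (cf.\ \cite{Pa21,CHP22}).
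\end{itemize}
The vertex operator correlator is never unitary for $d\ge3$ (Remark~\ref{rem:ghost}), and we know of no earlier proof that identity-free solutions exist in any dimension $d\ge3$.

We show that they exist in every dimension, and in abundance. Given $\kappa<\frac43$ and a sufficiently large $\Dp$, every block of even spin and twist $\tau\ge d-2$ occurs in an identity-free solution all of whose twists are at least $\min(\tau,\kappa\Dp)$ (Theorem~\ref{thm:main}). In particular, \eqref{eq:cross} gives no positive lower bound on $C_T$. It does not bound the self-coupling either, even if no operator of twist below $\Dp$ is allowed. For $d=4$ the bound on $C_T$ is already lost at $\Dp=4$, and the bound on the self-coupling at $\Dp=8$ (Example~\ref{ex:d4}). Conversely, any gap above $\frac43\Dp$ makes all coefficients bounded (Theorem~\ref{thm:sharp}).

These are statements about the equation \eqref{eq:cross}, on which the bounds in (N) and (G) are based. We do not claim that our solutions extend to full conformal field theories. We also leave open the case of exchanged scalars of dimension below $d-2$, and we do not determine the smallest $\Dp$ at which the bounds disappear.

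The solutions themselves are elementary. For $p+q+r=\Dp$, the function
\begin{equation}\label{eq:sol}
\cG_{p,q,r}:=u^{p+q}(v^{-p}+v^{-q})+u^{p+r}(v^{-p}+v^{-r})+u^{q+r}(v^{-q}+v^{-r})
\end{equation}
satisfies \eqref{eq:cross}, so that only unitarity is at issue. Our approach is to avoid computing the coefficients. We regard $u^{p+q}v^{-p}$ as a holomorphic kernel $K_{p,q}$ on pairs of points of the Lie ball, the bounded symmetric domain of the Lorentzian conformal group, and prove that this kernel is positive definite. Unitarity is then read off from the representation of the group on a reproducing kernel space.

We proceed in the following order. Section~\ref{sec:ball} contains a four-point inequality for Calabi's diastasis of the Lie ball (Proposition~\ref{prop:four}). It implies that $K_{p,q}$ satisfies a strict Cauchy--Schwarz inequality whenever $q<p$.

In Section~\ref{sec:pos} we pass from this inequality to positive definiteness for large $p$ (Theorem~\ref{thm:pos}). For line bundles on compact manifolds, such a passage is the theorem of Catlin and D'Angelo \cite{CD99} (see also \cite{Va08}), and we use their idea of comparing the kernel with a Bergman kernel. Our domain is not compact and the symmetry group of $K_{p,q}$ is far from transitive on it. The uniform estimates that replace compactness again come from the four-point inequality.

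In Section~\ref{sec:cross} we translate this result into conformal blocks, prove the Existence Theorem, and work out the four-dimensional examples.

In Section~\ref{sec:sharp} we show, by a maximum principle on the line $z=\bar z$, that $\frac43$ cannot be improved. The standard facts on kernels that we use are listed in Appendix~\ref{app}.

\tableofcontents

\section{The diastasis of the Lie ball}\label{sec:ball}

This section provides the geometric input of the paper. We embed the Lie ball into a cone of positive definite matrices and deduce a four-point inequality from an inequality for determinants.

For $x,y\in\C^d$ we write $x\cdot y=\sum_\mu x_\mu y_\mu$, $x^2=x\cdot x$ and $|x|^2=x\cdot\bar x$.

\begin{defn}
Let $h(x,y):=1-2\,x\cdot\bar y+x^2\,\bar y^2$. The {\it Lie ball} is
\[ \cD:=\{x\in\C^d\colon |x|<1,\ h(x,x)>0\}, \]
and its {\it diastasis} (\cite{Ca53}) is
\[ \delta(x,y):=\log\frac{|h(x,y)|^2}{h(x,x)\,h(y,y)}\qquad\text{for}\quad x,y\in\cD. \]
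\end{defn}

We recall some standard facts (\cite{FK90}). The domain $\cD$ is convex and $h$ has no zeros on $\cD\times\cD$. Powers of $h$ are defined by the branch of $\log h$ that vanishes at $(0,0)$. The simply connected covering group $G$ of ${\rm SO}_{2,d}(\mathbb R)_0$ acts transitively and holomorphically on $\cD$, and
\begin{equation}\label{eq:cocycle}
\log h(gx,gy)=\sigma(g,x)+\log h(x,y)+\overline{\sigma(g,y)}
\end{equation}
for a cocycle $\sigma$ that is holomorphic in $x$. Thus $\delta$ is $G$-invariant, and so is the measure $h(x,x)^{-d}\,dx$. The kernel $h^{-p}$ is positive definite if and only if $p$ lies in the {\it Wallach set}
\[ \cW:=\{0\}\cup\big[\tfrac{d-2}{2},\infty\big[. \]

For $w\in\cD$, the roots $t_1,t_2$ of $t^2-2|w|^2t+|w^2|^2$ lie in $[0,1[$, and $h(w,w)=(1-t_1)(1-t_2)$. Since $\delta(0,w)=-\log h(w,w)$ and $t_1+t_2=2|w|^2$, we obtain
\begin{equation}\label{eq:delta}
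\delta(0,w)\ge2|w|^2\ \text{ on }\cD,\qquad \delta(0,w)\le4|w|^2\ \text{ for }|w|\le\tfrac12,
\end{equation}
and $\delta(0,w)=2|w|^2+O(|w|^4)$. Note that the ball $|w|\le\frac12$ is contained in $\cD$.

For positive definite matrices $A,B$ put $D(A,B):=\det\frac{A+B}{2}$. On matrices of determinant $1$, the function $\log D$ is the $S$-divergence studied in \cite{Sr16}.

\begin{lem}\label{lem:det}
If $A_1,\dots,A_4$ are positive definite $n\times n$ matrices of determinant $1$, then
\[ D(A_1,A_2)\,D(A_3,A_4)\le D(A_1,A_3)\,D(A_2,A_4)\,D(A_1,A_4)\,D(A_2,A_3). \]
\end{lem}

\begin{proof}
Let $A={\rm diag}(A_1,\dots,A_4)$ act on $\C^4\otimes\C^n$, and consider the orthonormal basis
\begin{gather*}
e_0=\tfrac12(1,1,1,1),\qquad e_1=\tfrac12(1,1,-1,-1),\\
e_2=\tfrac12(1,-1,1,-1),\qquad e_3=\tfrac12(1,-1,-1,1)
\end{gather*}
of $\C^4$. For $I\subseteq\{0,1,2,3\}$, let $[I]$ be the determinant of the compression of $A$ to ${\rm span}\{e_i\colon i\in I\}\otimes\C^n$. The Hadamard--Fischer inequality for principal minors (\cite[\S7.8]{HJ13}) gives
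\[ [0]\,[0,2,3]\le[0,2]\,[0,3]. \]
The span of $e_0,e_2$ is that of $(1,0,1,0)$ and $(0,1,0,1)$, so that $[0,2]=D(A_1,A_3)D(A_2,A_4)$. Likewise $[0,3]=D(A_1,A_4)D(A_2,A_3)$.

By the concavity of $\log\det$,
\[ [0]=\det\Big(\tfrac14\sum_iA_i\Big)\ge\big(D(A_1,A_2)D(A_3,A_4)\big)^{1/2}. \]
As $\det A=1$, Jacobi's identity for complementary minors yields $[0,2,3]=\det\big(\frac14\sum_iA_i^{-1}\big)$. This number has the same lower bound as $[0]$, because $D(A_i^{-1},A_j^{-1})=D(A_i,A_j)$.
\end{proof}

\begin{prop}\label{prop:four}
For $x_1,x_2,y_1,y_2\in\cD$ we have
\[ \delta(x_1,x_2)+\delta(y_1,y_2)\le\sum_{a,b=1}^2\delta(x_a,y_b). \]
\end{prop}

\begin{proof}
Choose hermitian $m\times m$ matrices $\gamma_1,\dots,\gamma_d$ that anticommute and have square $\1$, and put $\gamma(x)=\sum_\mu x_\mu\gamma_\mu$. The matrices $M=\gamma(x)\gamma(y)^*$ and $M'=\gamma(y)^*\gamma(x)$ have the same characteristic polynomial and satisfy
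\[ M+M'=2(x\cdot\bar y)\1,\qquad MM'=x^2\bar y^2\,\1. \]
Hence $\det(\1-M)^2=h(x,y)^m$. For $x=y=w\in\cD$, the eigenvalues of $M$ are among the roots $t_1,t_2$ above, so that $\|\gamma(w)\|<1$. Therefore
\[ \Gamma_x:=(\1+N_x)(\1-N_x)^{-1},\qquad N_x:=\begin{pmatrix}0&\gamma(x)\\ \gamma(x)^*&0\end{pmatrix}, \]
is positive definite for $x\in\cD$. Its determinant is $1$ because $\det(\1\pm N_x)=h(x,x)^{m/2}$. From
\[ \tfrac12(\Gamma_x+\Gamma_y)=(\1-N_x)^{-1}(\1-N_xN_y)(\1-N_y)^{-1} \]
and $\det(\1-N_xN_y)=|\det(\1-M)|^2=|h(x,y)|^m$ we obtain
\[ \log D(\Gamma_x,\Gamma_y)=\tfrac m2\,\delta(x,y). \]
Now apply Lemma~\ref{lem:det} to $\Gamma_{x_1},\Gamma_{x_2},\Gamma_{y_1},\Gamma_{y_2}$.
\end{proof}

\section{Positive definite kernels on pairs of points}\label{sec:pos}

From now on, $x=(x_1,x_2)$ and $y=(y_1,y_2)$ denote points of $\cD^2\subseteq\C^{2d}$. The main result of this section is the Positivity Theorem (Theorem~\ref{thm:pos}) for the following kernels.

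\begin{defn}
For $p,q\ge0$ we put
\[ K_{p,q}(x,y):=h(x_1,y_1)^{-p}\,h(x_2,y_2)^{-p}\,h(x_1,y_2)^{-q}\,h(x_2,y_1)^{-q}. \]
This kernel is hermitian, holomorphic in $x$, free of zeros, and positive on the diagonal. We further write
\[ F_\theta(x,y):=\log\frac{K_{1,\theta}(x,x)\,K_{1,\theta}(y,y)}{|K_{1,\theta}(x,y)|^2}
\quad\text{and}\quad \delta_2(x,y):=\delta(x_1,y_1)+\delta(x_2,y_2). \]
\end{defn}

For each $x\in\cD^2$ we fix $g_x\in G\times G$ with $g_x(0)=x$. The function $\delta_2$ is invariant under $G\times G$, but $F_\theta$ is not. The point of the next lemma is that its constant does not depend on $x$.

\begin{lem}\label{lem:uniform}
Let $0<\varepsilon\le1$ and $0\le\theta\le1-\varepsilon$. Then:
\begin{itemize}
\item[\rm(i)] $F_\theta\ge\varepsilon\,\delta_2$ on $\cD^2\times\cD^2$.
\item[\rm(ii)] There are a constant $C$, depending only on $d$, and hermitian forms $Q_x$ on $\C^{2d}$ such that, for all $x\in\cD^2$ and $|w|\le\frac18$,
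\[ |Q_x(w)|\le C|w|^2\quad\text{and}\quad|F_\theta(x,g_xw)-Q_x(w)|\le C|w|^3. \]
\end{itemize}
\end{lem}

\begin{proof}
(i) We have $F_\theta=\delta_2+2\theta\Re\Phi$, where
\[ \Phi:=\log h(x_1,y_2)+\log h(y_1,x_2)-\log h(x_1,x_2)-\log h(y_1,y_2). \]
By Proposition~\ref{prop:four},
\begin{equation}\label{eq:Phi}
2\Re\Phi=\delta(x_1,y_2)+\delta(x_2,y_1)-\delta(x_1,x_2)-\delta(y_1,y_2)\ge-\delta_2(x,y),
\end{equation}
and (i) follows.

(ii) Substitute $y=g_xw$. Then $\Phi$ is a holomorphic function of $(w_1,\bar w_2)$ that vanishes if $w_1=0$ or $w_2=0$. By \eqref{eq:Phi} and \eqref{eq:delta}, we have $\Re\Phi\ge-\frac12$ for $|w|\le\frac12$. The Borel--Carath\'eodory inequality, applied on complex lines through the origin, gives $|\Phi|\le1$ for $|w|\le\frac14$. By Cauchy's estimates,
\[ \Phi=\beta_x(w_1,\bar w_2)+O(|w|^3)\qquad\text{for}\quad|w|\le\tfrac18, \]
where $\beta_x$ is bilinear, and both $\beta_x$ and the remainder are bounded independently of $x$. Since $\delta_2(x,g_xw)=2|w|^2+O(|w|^4)$, we may take $Q_x(w)=2|w|^2+2\theta\Re\beta_x(w_1,\bar w_2)$.
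\end{proof}

\begin{thm}\label{thm:pos} {\rm(Positivity Theorem)}
For every $\varepsilon\in\,]0,1]$ there is a number $p_0=p_0(d,\varepsilon)$ with the following property. If $p\ge p_0$ and $0\le q\le(1-\varepsilon)p$, then $K_{p,q}$ is positive definite on $\cD^2$, and its reproducing kernel space contains all holomorphic polynomials.
\end{thm}

\begin{proof}
Write $K=K_{p,q}$ and $F=F_{q/p}$, so that
\[ |K(x,y)|^2=e^{-pF(x,y)}K(x,x)K(y,y). \]
Below, $c$ and $C$ denote positive constants depending only on $d$ and $\varepsilon$, and $p$ is large in terms of $d$ and $\varepsilon$.

{\bf Step 1.} Let $d\nu(y)=h(y_1,y_1)^{-d}h(y_2,y_2)^{-d}\,dy$ be the invariant measure of $\cD^2$. By invariance and \eqref{eq:delta}, for $s>d$,
\begin{equation}\label{eq:int}
\int_{\cD^2}e^{-s\delta_2(x,y)}\,d\nu(y)=\Big(\int_\cD e^{-(s-d)\delta(0,w)}\,dw\Big)^2\le\Big(\frac{\pi}{2(s-d)}\Big)^{2d}.
\end{equation}
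Let $\cA$ be the Bergman space of holomorphic functions on $\cD^2$ that are square integrable for $d\mu(y)=K(y,y)^{-1}d\nu(y)$. For $p\ge d$ the density of $\mu$ is bounded, so that $\cA$ contains the polynomials. For a function $f$ we put $\tilde f(x):=|f(x)|K(x,x)^{-1/2}$. Then $\|f\|_{L^2(\mu)}=\|\tilde f\|_{L^2(\nu)}$.

By Lemma~\ref{lem:uniform}(i) and \eqref{eq:int}, the function $K_x=K(\cdot,x)$ belongs to $\cA$, with $\|K_x\|^2\le CK(x,x)$. For $f\in\cA$ we define
\[ (Tf)(x):=\la f,K_x\ra=\int_{\cD^2}K(x,y)f(y)\,d\mu(y). \]
Let $B$ be the reproducing kernel of $\cA$. Then $TB_y=K_y$ is holomorphic. As the $B_y$ span a dense subspace and $\|K_x\|$ is locally bounded, $Tf$ is holomorphic for every $f\in\cA$. Moreover,
\[ \widetilde{Tf}(x)\le\int e^{-\varepsilon p\,\delta_2(x,y)/2}\,\tilde f(y)\,d\nu(y). \]
By the Schur test (A4), $T$ is a bounded operator on $\cA$. It is selfadjoint because $K$ is hermitian.

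{\bf Step 2.} Next we compare $Tf(x)$ with a positive multiple of $f(x)$. Fix $f\in\cA$ and $x\in\cD^2$. The function
\[ \psi(y):=f(y)\,\frac{K(x,x)}{K(y,x)} \]
is holomorphic, $\psi(x)=f(x)$, and
\begin{equation}\label{eq:psi}
Tf(x)=\int e^{-pF(x,y)}\psi(y)\,d\nu(y),\qquad|\psi(y)|=K(x,x)^{1/2}e^{pF(x,y)/2}\tilde f(y).
\end{equation}
Let $U:=\{w\colon|w|\le p^{-2/5}\}$. The measure $e^{-pQ_x}d\nu$ on $U$ is invariant under $w\mapsto e^{it}w$. The mean value property therefore gives
\begin{equation}\label{eq:mean}
\int_Ue^{-pQ_x(w)}\psi(g_xw)\,d\nu(w)=\alpha(x)f(x),\qquad\alpha(x):=\int_Ue^{-pQ_x}\,d\nu.
\end{equation}
Restricting the last integral to $|w|\le p^{-1/2}$, we see that $\alpha(x)\ge c\,p^{-2d}$.

Subtracting \eqref{eq:mean} from \eqref{eq:psi}, and writing $y=g_xw$, we find
\[ \frac{|Tf(x)-\alpha(x)f(x)|}{K(x,x)^{1/2}}\le\int E(x,y)\tilde f(y)\,d\nu(y), \]
where
\[ E(x,y):=\big|e^{-pF(x,y)}-1_U(w)\,e^{-pQ_x(w)}\big|\,e^{pF(x,y)/2}. \]
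For $w\in U$, Lemma~\ref{lem:uniform}(ii) gives $p|F-Q_x|\le Cp^{-1/5}$, so that $E\le Cp^{-1/5}e^{-pF/2}$. For $w\notin U$, Lemma~\ref{lem:uniform}(i) and \eqref{eq:delta} give $pF\ge2\varepsilon p^{1/5}$, so that
\[ E=e^{-pF/2}\le e^{-\varepsilon p^{1/5}/2}\,e^{-pF/4}. \]
In both cases $E(x,y)\le Cp^{-1/5}e^{-\varepsilon p\,\delta_2(x,y)/4}$.

{\bf Step 3.} By Step 2, for every $x\in\cD^2$,
\[ \frac{\Re\big(Tf(x)\overline{f(x)}\big)}{K(x,x)}\ge c\,p^{-2d}\tilde f(x)^2-Cp^{-1/5}\tilde f(x)\int e^{-\varepsilon p\,\delta_2(x,y)/4}\tilde f(y)\,d\nu(y). \]
We integrate against $\nu$ and apply the Schur test, using \eqref{eq:int} with $s=\varepsilon p/4$. This leads to
\[ \la Tf,f\ra\ge\big(c-Cp^{-1/5}\big)\,p^{-2d}\,\|f\|^2. \]
For $p\ge p_0(d,\varepsilon)$ we thus have $T\ge c_p\1$ with $c_p>0$. Since $K(x,y)=\la TB_y,B_x\ra$, the kernel $K-c_pB$ is positive definite. Hence $K$ is positive definite, and $\cA\subseteq\cH_K$ by (A2).
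\end{proof}

\begin{rem}\label{rem:ghost}
The theorem fails for $\varepsilon=0$. Put $P=p+q$ and restrict $K_{p,q}$ to $x=(\xi,-\xi)$, $y=(\eta,-\eta)$. The part of bidegree $(2,2)$ in $(\xi,\bar\eta)$ is
\[ \big(8(p-q)^2+4P\big)(\xi\cdot\bar\eta)^2-2P\,\xi^2\bar\eta^2. \]
Applying the Laplacian in $\xi$ and in $\bar\eta$, we see that positive definiteness requires
\[ 4(p-q)^2\ge(d-2)(p+q). \]
For $d\ge3$ this excludes $p=q>0$. By \eqref{eq:diag} below, the same computation exhibits a negative coefficient in the radial Gegenbauer expansion of $(u/\sqrt v)^{2p}$. For unitary blocks all these coefficients are non-negative (\cite{HR13}). So the correlator in (V) is not unitary for $d\ge3$, however large $\Dp$ may be.
\end{rem}

\section{Solutions of the crossing equation}\label{sec:cross}

We now turn positive definiteness of $K_{p,q}$ into positivity of conformal block coefficients, and then choose the exponents in \eqref{eq:sol}.

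\subsection{Invariant kernels and conformal blocks}

Let $\rho(z):=\frac{1-\sqrt{1-z}}{1+\sqrt{1-z}}$. To $z,\bar z\in\,]0,1[$ we associate $\rho=\rho(z)$, $\bar\rho=\rho(\bar z)$ and the point
\[ x_*:=(\xi,-\xi)\in\cD^2,\qquad\xi:=\tfrac12\big(\sqrt\rho+\sqrt{\bar\rho},\ i(\sqrt\rho-\sqrt{\bar\rho}),\ 0,\dots,0\big). \]
Then $h(\xi,\pm\xi)=(1\mp\rho)(1\mp\bar\rho)$. From $z=4\rho/(1+\rho)^2$ we obtain
\begin{equation}\label{eq:diag}
u^{p+q}v^{-p}=(16\rho\bar\rho)^{p+q}\,K_{p,q}(x_*,x_*).
\end{equation}

Let $P\ge\frac{d-2}2$. The reproducing kernel space of $K_{P,0}$ is the tensor square of that of $h^{-P}$, and $G$ acts on it unitarily by means of \eqref{eq:cocycle}. In physical terms it is the two-particle space of the generalized free field of dimension $P$. We use the following known description of it (see \cite{PeZ04} for the decomposition and \cite{DO01,FK12} for the blocks and their coefficients).
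\begin{itemize}
\item[(T1)] The space is the orthogonal sum of pairwise inequivalent irreducible subspaces $V_{n,\ell}$. Here $n,\ell\in\N_0$ if $P>\frac{d-2}2$, while $n=0$, $\ell\in\N_0$ if $P=\frac{d-2}2$. The lowest energy vectors of $V_{n,\ell}$ are the polynomials $((x_1-x_2)^2)^n\,Y(x_1-x_2)$, with $Y$ harmonic and homogeneous of degree $\ell$.
\item[(T2)] The reproducing kernel $R_{n,\ell}$ of $V_{n,\ell}$ satisfies
\[ (16\rho\bar\rho)^PR_{n,\ell}(x_*,x_*)=m_{n,\ell}\;g_{2P+2n+\ell,\ell}\quad\text{with constants}\quad m_{n,\ell}>0. \]
\end{itemize}

\begin{prop}\label{prop:blocks}
Let $p,q\in\cW$ with $P=p+q>0$. There are numbers $\lambda_{n,\ell}\in[-1,1]$, indexed as in {\rm(T1)}, such that
\begin{align*}
u^Pv^{-p}&=\sum_{n,\ell}\lambda_{n,\ell}\,m_{n,\ell}\;g_{2P+2n+\ell,\ell},\\
u^P(v^{-p}+v^{-q})&=2\sum_n\sum_{\ell\ {\rm even}}\lambda_{n,\ell}\,m_{n,\ell}\;g_{2P+2n+\ell,\ell},
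\end{align*}
with absolute convergence for $z,\bar z\in\,]0,1[$. Moreover:
\begin{itemize}
\item[\rm(i)] $K_{p,q}$ is positive definite if and only if all $\lambda_{n,\ell}\ge0$.
\item[\rm(ii)] All $\lambda_{n,\ell}$ are strictly positive if $q=0$, and also if $K_{p,q}$ is positive definite and its reproducing kernel space contains the polynomials.
\end{itemize}
\end{prop}

\begin{proof}
The kernels $\frac12(K_{q,0}\pm K_{0,q})$ are positive definite, since they reproduce the symmetric and the antisymmetric functions in the space of $K_{q,0}$. By (A1), so are the kernels
\[ K_{P,0}\pm K_{p,q}=K_{p,0}\,(K_{q,0}\pm K_{0,q}). \]
By (A3), $K_{p,q}$ is represented by a selfadjoint contraction $S$ on the space of $K_{P,0}$. In view of \eqref{eq:cocycle}, the kernels $K_{p,q}$ and $K_{P,0}$ transform with the same multiplier under the diagonal action of $G$, so that $S$ commutes with $G$. By (T1) and Schur's Lemma, $S$ acts on $V_{n,\ell}$ by a scalar $\lambda_{n,\ell}\in[-1,1]$. Thus
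\[ K_{p,q}=\sum_{n,\ell}\lambda_{n,\ell}R_{n,\ell}, \]
and the first expansion follows from \eqref{eq:diag} and (T2).

The flip $x_1\leftrightarrow x_2$ commutes with $G$ and, by (T1), acts on $V_{n,\ell}$ as $(-1)^\ell$. Applied to the first argument, it turns $K_{p,q}$ into $K_{q,p}$. This gives the second expansion.

Assertion (i) is contained in (A3). If $q=0$, then $S=\1$. In the other case of (ii), (A3) shows that the range of $S^{1/2}$ contains the lowest energy vectors of each $V_{n,\ell}$, so that no $\lambda_{n,\ell}$ vanishes.
\end{proof}

\begin{cor}\label{cor:triple}
Let $p\ge q\ge r$ be elements of $\cW$ with $q>0$ and $p+q+r=\Dp$. If $K_{p,q}$, $K_{p,r}$ and $K_{q,r}$ are positive definite, then $\cG_{p,q,r}$ is an identity-free solution whose twists are all at least $2(q+r)$.
\end{cor}

\begin{proof}
The function $u^{-\Dp}\cG_{p,q,r}$ is the sum of $u^{-a}v^{-b}$ over the six permutations $(a,b,c)$ of $(p,q,r)$. It is therefore symmetric in $u$ and $v$, which is \eqref{eq:cross}. By Proposition~\ref{prop:blocks}, each of the three summands in \eqref{eq:sol} is a series of blocks of even spin and twist at least $2(q+r)\ge d-2$, with non-negative coefficients.
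\end{proof}

\subsection{The Existence Theorem}

\begin{thm}\label{thm:main} {\rm(Existence Theorem)}
Let $d\ge3$ and $0<\kappa<\frac43$. There is a number $\Delta_*=\Delta_*(d,\kappa)$ such that the following holds for all $\Dp\ge\Delta_*$. For every even $\ell\ge0$ and every $\tau\ge d-2$, there exists an identity-free solution with $a_{\tau+\ell,\ell}>0$ whose twists are all at least $\min(\tau,\kappa\Dp)$.
\end{thm}

\begin{proof}
Fix $\kappa'\in\,]\kappa,\frac43[$. Since $\kappa'/(4-2\kappa')<1$, there is an $\varepsilon\in\,]0,\frac12]$ with
\begin{equation}\label{eq:eps}
(1+\varepsilon)\,\frac{\kappa'}{4-2\kappa'}\le1-\varepsilon.
\end{equation}
Let $\Dp$ be so large that
\[ \tfrac1{12}\Dp\ge\max\big(p_0(d,\varepsilon),d\big)\quad\text{and}\quad\kappa'\Dp-2\ge\max(\kappa\Dp,d). \]
If $\tau\le\kappa'\Dp$, we put $\tau_0:=\tau$. Otherwise we choose $\tau_0\in\,]\kappa'\Dp-2,\kappa'\Dp]$ with $\tau-\tau_0\in2\N$. In either case $\tau=\tau_0+2n$ with $n\in\N_0$, and $\tau_0\ge\min(\tau,\kappa\Dp)$. Furthermore $\tau_0\ge d-2$, with equality only if $n=0$.

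Let $s:=\tau_0/2$ and $p:=\Dp-s$. We split $s=q+r$ as follows.

If $s\le\Dp/3$, we take $q=s$ and $r=0$. Then $p,q\in\cW$, so that $K_{p,0}$ and $K_{q,0}$ are positive definite. Since $p\ge\frac23\Dp$ and $q\le p/2$, Theorem~\ref{thm:pos} applies to $K_{p,q}$.

If $s>\Dp/3$, we take $q=(1+\varepsilon)s/2$ and $r=(1-\varepsilon)s/2$. Then $\Dp/12\le r\le(1-\varepsilon)q$. From $s\le\kappa'\Dp/2$ and \eqref{eq:eps} we get $q\le(1-\varepsilon)p$. Hence $p,q,r\in\cW$, and Theorem~\ref{thm:pos} applies to $K_{p,q}$, $K_{p,r}$ and $K_{q,r}$.

In both cases, Corollary~\ref{cor:triple} shows that $\cG_{p,q,r}$ is an identity-free solution with twists at least $\tau_0$. By Proposition~\ref{prop:blocks}(ii), its summand $u^{q+r}(v^{-q}+v^{-r})$ contains the block of twist $\tau_0+2n=\tau$ and spin $\ell$ with a strictly positive coefficient.
\end{proof}

\begin{cor}\label{cor:unbounded}
Let $\Dp\ge\Delta_*(d,\kappa)$, let $\ell$ be even and let $\tau\ge d-2$. Then $a_{\tau+\ell,\ell}$ is unbounded on the set of normalized solutions whose twists are all at least $\min(\tau,\kappa\Dp)$. In particular, for $\Dp\ge\Delta_*(d,1)$:
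\begin{itemize}
\item[\rm(a)] There are normalized solutions with arbitrarily small $C_T>0$.
\item[\rm(b)] There are normalized solutions with arbitrarily large $a_{\Dp,0}$ and no block of twist below $\Dp$.
\end{itemize}
\end{cor}

\begin{proof}
The generalized free solution $\cG_0=1+u^{\Dp}(1+v^{-\Dp})$ is normalized, and its twists are at least $2\Dp$. With $\cG$ from Theorem~\ref{thm:main}, consider $\cG_0+t\,\cG$ for $t\to\infty$. For (a) take $(\tau,\ell)=(d-2,2)$, and for (b) take $(\tau,\ell)=(\Dp,0)$.
\end{proof}

\subsection{Examples}

\begin{ex}
Let $\chi_1,\dots,\chi_N$ and $\psi_1,\dots,\psi_N$ be independent generalized free fields of dimensions $p$ and $q$. By Wick's Theorem, the field $N^{-1/2}\sum_k\chi_k\psi_k$ has the four-point function
\[ \cG_0+N^{-1}\cG_{p,q,0}. \]
Corollary~\ref{cor:triple} and Theorem~\ref{thm:pos} show that, for fixed $q$ and large $p$, this function remains unitary for all real $N>0$. The solutions in Corollary~\ref{cor:unbounded}(a) are of this form with $q=\frac{d-2}2$. Along with the stress tensor they contain conserved currents of all higher even spins.
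\end{ex}

\begin{ex}\label{ex:d4}
For $d=4$ we can exhibit small values of $\Dp$. Let $k_h(z)=z^h\,{}_2F_1(h,h;2h;z)$. By \cite{DO01}, up to a positive factor,
\[ g_{\tau+\ell,\ell}=\frac{z\bar z}{z-\bar z}\Big(k_{\frac\tau2+\ell}(z)\,k_{\frac\tau2-1}(\bar z)-k_{\frac\tau2-1}(z)\,k_{\frac\tau2+\ell}(\bar z)\Big). \]
We also use the expansion (see \cite{HvR17})
\[ f_j(z):=z^3(1-z)^{j-3}=\sum_{n\ge0}c_n\;{}_3F_2(-n,n+5,j;3,3;1)\,k_{3+n}(z), \]
where $c_n=(3)_n^2/(n!\,(n+5)_n)>0$. For $j=0$ the hypergeometric factor is $1$. For $j=1$ we call it $b_n$. Shifting its summation index by $2$ and using ${}_2F_1(-n-2,n+3;1;1)=(-1)^n$, we find
\[ b_n=4\,\frac{(n+2)(n+3)-1+(-1)^n}{(n+1)(n+2)(n+3)(n+4)}=\frac4{n^2+5n+5-(-1)^n}. \]
This sequence is strictly decreasing. Since
\begin{align*}
\frac{z-\bar z}{z\bar z}\,u^4v^{-3}&=f_0(z)f_1(\bar z)-f_1(z)f_0(\bar z)\\
&=\sum_{n,m}c_nc_m(b_m-b_n)\,k_{3+n}(z)\,k_{3+m}(\bar z),
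\end{align*}
the block of twist $8+2m$ and spin $n-m-1$ occurs in $u^4v^{-3}$ with the coefficient $c_nc_m(b_m-b_n)>0$, for all $n>m\ge0$. By Proposition~\ref{prop:blocks}(i), $K_{3,1}$ is positive definite. By (A1), so are $K_{3+t,1}$ and $K_{6+t,2}$ for $t=0$ and for $t\ge1$.

(a) It follows that $\cG_{\Dp-1,1,0}$ is an identity-free solution containing the stress tensor, for $\Dp=4$ and for all $\Dp\ge5$. For $\Dp=4$ it is
\[ u+\frac uv+u^3+\frac{u^3}{v^3}+\frac{u^4}v+\frac{u^4}{v^3}. \]
For these values of $\Dp$, equation \eqref{eq:cross} gives no positive lower bound on $C_T$.

(b) For even $\Dp\ge8$, the identity-free solution $\cG_{\Dp-2,2,0}$ contains scalars of all dimensions $4,6,8,\dots$, hence one of dimension $\Dp$. So the self-coupling, which is bounded for $\Dp\le1.7$ according to \cite{CR10}, is not bounded by \eqref{eq:cross} for $\Dp=8,10,12,\dots$.
\end{ex}

\section{Sharpness of the gap}\label{sec:sharp}

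It remains to see that $\frac43$, the value suggested by the example (V), cannot be increased in Theorem~\ref{thm:main}. Only the line $z=\bar z$ is needed for this. On it, every unitary block has an expansion $g_{\Delta,\ell}=\sum_{k\ge0}\beta_k\,\rho(z)^{\Delta+k}$ with $\beta_k\ge0$ (\cite{HR13}). A unitary solution whose dimensions are all at least $E_0>0$ thus restricts to a function on $]0,1[$ with
\begin{equation}\label{eq:line}
L(z)=\int\rho(z)^E\,d\omega(E),\qquad(1-z)^{2\Dp}L(z)=z^{2\Dp}L(1-z),
\end{equation}
where $\omega$ is a positive measure on $\{0\}\cup[E_0,\infty[$ and $\omega(\{0\})=a_0$.

\begin{lem}\label{lem:max}
Let $E_0>\frac43\Dp$. If $\omega$ is a positive measure on $[E_0,\infty[$ for which $L$ is finite on $]0,1[$ and satisfies \eqref{eq:line}, then $\omega=0$.
\end{lem}

\begin{proof}
The function $\rho$ maps $\Omega:=\C\setminus(]-\infty,0]\cup[1,\infty[)$ onto the unit disc slit along $]-1,0]$. Hence
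\[ H(z):=z^{-4\Dp/3}(1-z)^{2\Dp/3}L(z) \]
is holomorphic on $\Omega$, and \eqref{eq:line} says that $H(z)=H(1-z)$. Define $z^\sharp\in\,]0,1[$ by $\rho(z^\sharp)=|\rho(z)|$. Then $|L(z)|\le L(z^\sharp)$.

For $0<t\le\frac12$ we have $L(t)\le Ct^{E_0}$. Therefore $H$ tends to $0$ at $z=0$ and, by symmetry, at $z=1$. From \eqref{eq:line} we also get $L(t)\le C(1-t)^{E_0-2\Dp}$ for $\frac12\le t<1$. If $z\to\infty$ with $\Re z\le\frac12$, then $1-|\rho(z)|$ is comparable to $|z|^{-1/2}$, so that $1-z^\sharp$ is comparable to $|z|^{-1}$ and
\[ |H(z)|\le C|z|^{4\Dp/3-E_0}\to0. \]
By symmetry, $H$ also tends to $0$ at infinity for $\Re z\ge\frac12$.

In particular, $H$ attains a maximum $M$ on $]0,1[$. For $t<0$ we have $t^\sharp=t/(t-1)$, and
\[ \limsup_{z\to t}|H(z)|\le|t|^{-4\Dp/3}(1-t)^{2\Dp/3}L(t^\sharp)=H(t^\sharp)\le M. \]
The same bound holds at boundary points $t>1$ by symmetry. By the maximum principle, $|H|\le M$ on $\Omega$. As the value $M$ is attained inside $\Omega$, the function $H$ is constant, hence zero.
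\end{proof}

\begin{thm}\label{thm:sharp}
Let $E_0>\frac43\Dp$. Then there is no identity-free solution whose dimensions are all at least $E_0$. On the set of normalized solutions with this gap, every coefficient $a_{\Delta,\ell}$ is bounded.
\end{thm}

\begin{proof}
The first assertion follows from Lemma~\ref{lem:max}. Since the blocks are positive at $z=\bar z=\frac12$, the second follows once we bound $L(\frac12)$.

Suppose that $L_k(\frac12)\to\infty$ for a sequence of normalized solutions with measures $\omega_k$. By monotonicity and \eqref{eq:line},
\[ \frac{L_k(z)}{L_k(\frac12)}\le\max\Big(1,\Big(\frac z{1-z}\Big)^{2\Dp}\Big)\qquad\text{for}\quad0<z<1. \]
Hence a subsequence of the measures $\omega_k/L_k(\frac12)$ converges vaguely to a measure $\omega$, and $\omega(\{0\})=0$. The same bound at a point $z'>z$ controls the tails of the integrals in \eqref{eq:line} uniformly in $k$, so that these integrals converge for every $z$. The limit satisfies \eqref{eq:line} and $L(\frac12)=1$, contradicting Lemma~\ref{lem:max}.
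\end{proof}

\begin{cor}
Let $E_d(\Dp)$ be the supremum of all $E_0$ for which there is an identity-free solution with all dimensions at least $E_0$. Then, for every $d\ge3$,
\[ \lim_{\Dp\to\infty}\frac{E_d(\Dp)}{\Dp}=\frac43. \]
The same holds with twists in place of dimensions.
\end{cor}

\begin{proof}
Combine Theorem~\ref{thm:sharp} with Theorem~\ref{thm:main} for $\tau=\kappa\Dp$, and use that the twist of a block never exceeds its dimension.
\end{proof}

\appendix

\section{Reproducing kernels and the Schur test}\label{app}

For the reader's convenience we state the general facts used above. A kernel $K\colon X\times X\to\C$ is {\it positive definite} if all matrices $(K(x_i,x_j))_{i,j}$ are positive semidefinite. It then determines a Hilbert space $\cH_K$ of functions on $X$, in which the functions $K_y=K(\cdot,y)$ span a dense subspace and $f(y)=\la f,K_y\ra$. For (A1)--(A3) we refer to \cite{Ar50}.
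\begin{itemize}
\item[(A1)] Sums and pointwise products of positive definite kernels are positive definite.
\item[(A2)] If $B$ and $K-cB$ are positive definite for some $c>0$, then $\cH_B\subseteq\cH_K$.
\item[(A3)] If $K+L$ and $K-L$ are positive definite, there is a unique selfadjoint contraction $S$ on $\cH_K$ with $L(x,y)=\la SK_y,K_x\ra$. The kernel $L$ is positive definite if and only if $S\ge0$, and in this case $\cH_L=S^{1/2}\cH_K$.
\item[(A4)] (Schur test) Let $k\ge0$ be a symmetric measurable kernel on a $\sigma$-finite measure space $(X,\nu)$ with $\int k(x,y)\,d\nu(y)\le M$ for all $x$. Then the integral operator with kernel $k$ has norm at most $M$ on $L^2(\nu)$.
\end{itemize}

\end{document}
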